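# The Spectral Gap of Dirac Insulators with Unscreened Coulomb Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider lattice fermions in a Dirac insulator of mass $m$, interacting through a repulsive potential that may be as long-ranged as $1/|x|$ in three dimensions. At weak coupling we prove that the ground state is unique and has a spectral gap independent of the volume. A state of charge $Q$ costs at least $m|Q|$, and a neutral excitation costs at least $2m\sqrt{1-g}$, where $g$ is an explicit coupling constant. We also show that the ground state does not screen the Coulomb force. The proof rests on an auxiliary-field representation and an estimate for particle–hole pairs.

## 1 Introduction

Since the 1930s, band theory has described an insulator as a system of independent electrons filling all levels below a gap. Dirac's vacuum is the same construction applied to the Dirac operator. This picture omits the Coulomb repulsion, and an insulator has no free carriers to screen it. The accepted view in physics is that the interaction only dresses the filled sea with virtual particle–hole pairs. These behave as bosons [Hop58], they produce a dielectric constant that can be computed in the random phase approximation (RPA) [Adl62, Wis63], and the gap stays open.

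The persistence of a gap is well understood for short-range interactions, both for spin systems [Yar06, BHM10, MZ13] and for fermions [Has19, DS19]. These theorems require at least that the interactions at a site be absolutely summable, as does the work [LL23] on power laws. The Coulomb potential is far from summable. Local neutrality does not repair this, since in three dimensions even the interaction of two dipoles is not summable. With Coulomb forces, the stability of the Dirac vacuum and the dielectric response of crystals have been established in mean-field theories [BBHS99, HLS07, CL10]. For the many-body Hamiltonian we know of no proof of a volume-independent gap, except when the interaction annihilates the free ground state.

A separate line of work treats the interaction collectively. Building on [HPR20, BNPSS21], Christiansen, Hainzl and Nam [CHN21] justified the RPA for the mean-field Fermi gas by regarding individual particle–hole pairs as approximate bosons, controlled by their energy denominators. The method was extended to the Coulomb potential in [CHN24], and an upper bound in the thermodynamic limit was obtained in [BLPS26]. The errors in these results grow with the size of the system, so they cannot resolve a gap.

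In this paper we prove a pair estimate for insulators, which resembles that of [CHN21] but leaves no extensive error. This settles the gap problem at weak coupling for a class of insulators that includes the lattice Dirac vacuum. General band insulators are not covered; see Remark 1.3.

### 1.1 Model

Let $\Lambda$ be a finite set and $\mathfrak h=\bigoplus_{x\in\Lambda}\mathbb C^{2\nu}$. Functions on $\Lambda$ act on $\mathfrak h$ by multiplication. An operator is *on-site* if it commutes with all of them.

We call a self-adjoint operator $h$ on $\mathfrak h$ a *Dirac insulator of mass $m>0$* if there are on-site self-adjoint unitaries $\Sigma,\Theta$ with

$$\Sigma h+h\Sigma\ge 2m,\qquad \Theta h=-h\Theta,\qquad \Theta\Sigma=-\Sigma\Theta. \tag{1.1}$$

The first condition implies $|h|\ge m$. The eigenspaces $\mathfrak h_\pm$ of $\Sigma$ each contain $\nu$ orbitals per site, and on $\mathfrak h_+\oplus\mathfrak h_-$ we have

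$$h=\begin{pmatrix}h_+&D\\ D^*&-h_-\end{pmatrix},\qquad h_\pm\ge m .$$

The block $D$ need not be small. We set $\eta=(1+\|D\|^2/m^2)^{1/2}$. Here are three examples.

1. *The Wilson–Dirac operator.* Let $\alpha_0,\dots,\alpha_3$ be the Dirac matrices and restrict
$$h=\sum_{j=1}^3\alpha_j\sin p_j+\alpha_0\Big(m+\sum_{j=1}^3(1-\cos p_j)\Big)$$
to any $\Lambda\subset\mathbb Z^3$. Take $\Sigma=\alpha_0$ and $\Theta=\alpha_0\alpha_1\alpha_2\alpha_3$.
2. *Electrons in a staggered field.* Take spin-$\frac12$ fermions on a bipartite graph, with arbitrary spin-independent hopping between the sublattices and the field $m(-1)^x\sigma_3$. Here $\Sigma=(-1)^x\sigma_3$ and $\Theta=(-1)^x\sigma_1$.
3. *Doubled systems.* Take $h_1\oplus(-h_1)$, where $h_1$ satisfies only the first condition in (1.1).

On the fermionic Fock space over $\mathfrak h$, let $n_x$ be the number of particles at $x$, let $q_x=n_x-\nu$ be the charge, and put $Q=\sum_xq_x$. The Hamiltonian is

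$$H=\mathrm d\Gamma(h)+V,\qquad V=\frac12\sum_{x,y\in\Lambda}w_{xy}\,q_xq_y, \tag{1.2}$$

where $w$ is a real positive semidefinite matrix. We measure its strength by

$$\kappa=\max_{\xi\in\mathbb R^\Lambda,\ |\xi|=1}\big\|[h,w^{1/2}\xi]\big\|_{\rm HS}^2,\qquad g=\frac{\kappa\,\eta^6}{4m^3}. \tag{1.3}$$

Only differences of the function $w^{1/2}\xi$ enter the commutator. For this reason $\kappa$ stays bounded for the Coulomb potential as $\Lambda$ grows, although $\|w\|$ diverges.

### 1.2 Random Phase Approximation

This subsection is heuristic and is not used in the proofs. Let $P$ be the projection onto the negative spectrum of $h$. A pair consisting of a particle in the level $e_p>0$ and a hole in the level $e_q<0$ has energy $\lambda_{pq}=e_p-e_q\ge2m$. A charge mode decomposes as

$$\sum_x\varphi(x)q_x=b^*(v_\varphi)+b(v_\varphi)+\dots,\qquad v_\varphi=(1-P)\varphi P,$$

where $b^*(v)=\mathrm d\Gamma(v)$ creates a pair with amplitude $v$. The omitted terms conserve the number of pairs. The RPA drops them and treats $b,b^*$ as bosonic operators.

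The approach of [CHN21] rests on the kinetic estimate

$$\|b(v)\Psi\|^2\le\langle v,\lambda^{-1}v\rangle\,\langle\Psi,H'_{\rm kin}\Psi\rangle,$$

where $H'_{\rm kin}$ is the free excitation energy; see [CHN21, Propositions 2.2 and 4.4] and [HPR20]. In an insulator the constant is bounded uniformly in the volume, because

$$\lambda_{pq}\,(v_\varphi)_{pq}=[h,\varphi]_{pq}. \tag{1.4}$$

Indeed, for $\varphi=w^{1/2}\xi$ with $|\xi|=1$ we get $\langle v_\varphi,\lambda^{-1}v_\varphi\rangle\le\kappa/(2m)^3$. The polarization in imaginary time obeys

$$\Pi^0(\tau)=\langle v_\varphi,e^{-|\tau|\lambda}v_\varphi\rangle\le mg\,e^{-2m|\tau|}. \tag{1.5}$$

Collective excitations in the RPA occur at energies $E$ where the operator $1+\int\Pi^0(\tau)e^{E\tau}d\tau$ fails to be invertible. By (1.5) the integral is at most $4m^2g/(4m^2-E^2)$. Hence there are none below $2m\sqrt{1-g}$. We will prove this bound for $H$ itself.

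### 1.3 Main Results

**Theorem 1.1 (Spectral Gap).** *Let $h$ be a Dirac insulator of mass $m$, let $w\ge0$, and let $E_0$ be the lowest eigenvalue of $H$.*

*(i) We have $H\ge E_0+m|Q|$.*

*(ii) If $g<1$, then $E_0$ is simple, and every other eigenvalue in the sector $Q=0$ is at least $E_0+2m\sqrt{1-g}$.*

The set $\Lambda$ enters only through $m$ and $g$. For the Coulomb potential this gives the following.

**Corollary 1.2 (Coulomb Interaction).** *Let $\Lambda\subset\mathbb Z^3$ be finite. Let $h$ be a Dirac insulator of mass $m$ with $h_{xy}=0$ for $|x-y|>1$ and $\|h_{xy}\|_{\rm HS}\le t$ for $|x-y|=1$. Let*

$$w_{xy}=\frac{e^2}{|x-y|}\quad(x\ne y),\qquad w_{xx}=U\ge2e^2.$$

*There is a universal $c>0$ such that, if $U\le c\,m^3t^{-2}\eta^{-6}$, then $H$ has a unique ground state and a gap of at least $m$. The same holds for the lattice Coulomb potential $w_{xy}=e^2(-\Delta_{\mathbb Z^3})^{-1}(x,y)$, provided $e^2\le\frac32m^3t^{-2}\eta^{-6}$.*

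**Remark 1.1.** For the Wilson–Dirac operator, $t^2=2$ and $\|D\|\le\sqrt3$. With the lattice Coulomb potential, $H$ is then a lattice version of the no-photon QED Hamiltonian of [HLS07], and $g\le e^2(m^2+3)^3/m^9$ for every $\Lambda$. Taking $\Lambda$ in a plane covers two-dimensional layers with the $1/|x|$ interaction. No translation invariance is needed.

**Remark 1.2.** Passing to $n$ flavors in the mean-field scaling, $h\to h\otimes1_n$ and $w\to w/n$, leaves $g$ unchanged. The gap is therefore also uniform in $n$.

**Remark 1.3.** Both parts of (1.1) are used. The symmetry $\Theta$ makes a determinant positive, and the on-site grading $\Sigma$ excludes topological insulators. For a general gapped $h$ the problem remains open. Our threshold also degenerates as $m\to0$ in lattice units, so we obtain no continuum limit.

**Remark 1.4.** The sign of the interaction is essential. With $-w$ in place of the Coulomb kernel, charging the two halves of a cube of side $L$ oppositely gives an energy of order $-L^5$, however small $e$ is. This is Dyson's instability [Dys52].

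The next result shows that the Coulomb force keeps its long range in the interacting ground state. For an external charge $\varrho\in\mathbb R^\Lambda$, let $E(\varrho)$ be the lowest eigenvalue of (1.2) with $q$ replaced by $q+\varrho$.

**Theorem 1.3 (Absence of Screening).** *If $g<1$, then $E(\varrho)$ is analytic near $\varrho=0$, and its Hessian $w_{\rm eff}$ at $0$ satisfies*

$$(1+g)^{-1}\,w\le w_{\rm eff}\le w .$$

Thus the static dielectric operator lies between $1$ and $1+g$ on all length scales.

### 1.4 Proof Strategy

**Bosonization Method.** We write $e^{-\beta H}$ as an average of free evolutions in a random potential, as in [BSS81]. Each of these factorizes exactly into exponentials of pair operators, in the manner of Thouless [Tho60]. The random potential then plays the role of the bosonic field.

**The Kinetic Estimate.** The main new step is Proposition 2.2. It shows that the pair identity (1.4) has a counterpart in every time-dependent potential, however large or rough. As a result, (1.5) holds for every configuration of the field.

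**Quasi-Bosonic Commutation Relations.** The creation and annihilation operators of the field satisfy $[a,a^*]=1+\Pi$, where $\Pi$ is the polarization of the pairs. In [CHN21] the deviation from the canonical relations is small on states with few excitations. Here it is small in operator norm. This gives exponential decay in imaginary time, with a volume-dependent prefactor but a volume-independent rate. Only the rate matters for the gap.

**Borrowed Ingredients.** The field-independent bound of Proposition 2.1 and part (i) of Theorem 1.1 are a Hamiltonian form of the argument of Vafa and Witten [VW84]. The positivity in Proposition 3.1 is the $\gamma_5$-hermiticity argument of lattice gauge theory. Lemma 4.1 is the method of Helffer and Sjöstrand [HS94]; see also [NS97]. For classical spins, a Gaussian decoupling was combined with convexity under an operator-norm condition in [BB19].

**Outline of the Paper.** Section 2 contains the one-body estimates. Section 3 introduces the quasi-bosonic field and Section 4 bounds its correlations. The main results are proved in Section 5. The Appendix estimates $\kappa$.

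## 2 One-Body Estimates

Fix $\varepsilon>0$ and $N\in\mathbb N$, and set $\beta=N\varepsilon$ and $\tau_j=(j-\frac12)\varepsilon$. Let $\varphi_1,\dots,\varphi_N$ be arbitrary real functions on $\Lambda$.

For $0\le\sigma\le\tau\le\beta$, let $U(\tau,\sigma)$ be obtained from $e^{-(\tau-\sigma)h}$ by inserting the factor $e^{i\varphi_j}$ at each time $\tau_j\in(\sigma,\tau]$. Put $U(\sigma,\tau)=U(\tau,\sigma)^{-1}$. A *solution* is a function $v(\tau)=U(\tau,0)v(0)$. We write $v=(v_+,v_-)$ and $[v]=|v_+|^2-|v_-|^2$. The factors $e^{i\varphi_j}$ preserve $|v_+|$ and $|v_-|$.

### 2.1 Particle and Hole Subspaces

Define

$$\mathcal U_\tau=U(\tau,0)\mathfrak h_-,\qquad \mathcal S_\tau=U(\tau,\beta)\mathfrak h_+ .$$

**Proposition 2.1.** *The subspaces $\mathcal U_\tau$ and $\mathcal S_\tau$ are complementary. They are graphs,*

$$\mathcal U_\tau=\{(Z_\tau v_-,v_-)\},\qquad \mathcal S_\tau=\{(v_+,Y_\tau v_+)\},\qquad \|Z_\tau\|,\|Y_\tau\|<1 .$$

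*Let $P_\tau$ be the (oblique) projection onto $\mathcal U_\tau$ along $\mathcal S_\tau$, and let $P_\tau^\perp=1-P_\tau$. Then $U(\tau,\sigma)P_\sigma=P_\tau U(\tau,\sigma)$, and for $\sigma\le\tau$,*

$$\|U(\tau,\sigma)P_\sigma^\perp\|,\ \|U(\sigma,\tau)P_\tau\|\le\eta^{3/2}e^{-m(\tau-\sigma)}. \tag{2.1}$$

*Moreover, solutions $v\in\mathcal S$ and $u\in\mathcal U$ satisfy*

$$0\le[v(\tau)]\le e^{-2m(\tau-\sigma)}[v(\sigma)],\qquad 0\le-[u(\sigma)]\le-e^{-2m(\tau-\sigma)}[u(\tau)]. \tag{2.2}$$

**Proof:** Let $\vartheta=\arctan(\|D\|/m)$ and $r=\tan(\vartheta/2)<1$. Then $\cos\vartheta=\eta^{-1}$ and $2mr=\|D\|(1-r^2)$.

For a nonzero solution and $r<s\le1$, the function $F=|v_+|^2-s^2|v_-|^2$ is continuous. Between the times $\tau_j$,

$$F'=-2\langle v_+,h_+v_+\rangle-2s^2\langle v_-,h_-v_-\rangle-2(1-s^2)\operatorname{Re}\langle v_+,Dv_-\rangle. \tag{2.3}$$

Where $F=0$ this gives

$$F'\le-2s\big(2ms-\|D\|(1-s^2)\big)|v_-|^2<0.$$

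Hence $F$ stays negative once it is negative. Letting $s\downarrow r$, we find $|v_+|\le r|v_-|$ on $\mathcal U_\tau$. Reversing time and exchanging the signs $\pm$ gives $|v_-|\le r|v_+|$ on $\mathcal S_\tau$. Both subspaces have dimension $\nu|\Lambda|$, so they are complementary graphs. The intertwining relation follows from their definition.

Vectors $u\in\mathcal U_\tau$ and $v\in\mathcal S_\tau$ make angles at most $\vartheta/2$ with $\mathfrak h_-$ and $\mathfrak h_+$, respectively. Therefore

$$-[u]\ge\eta^{-1}|u|^2,\qquad [v]\ge\eta^{-1}|v|^2,\qquad |\langle u,v\rangle|\le\sin\vartheta\,|u||v|. \tag{2.4}$$

The last bound gives $|u+v|\ge\cos\vartheta\,\max(|u|,|v|)$, so $\|P_\tau\|,\|P_\tau^\perp\|\le\eta$.

Finally, (2.3) with $s=1$ gives $[v]'\le-2m|v|^2\le-2m\,\big|[v]\big|$ for every solution. This proves (2.2). By (2.4) and (2.2), the operator $U(\tau,\sigma)$ has norm at most $\eta^{1/2}e^{-m(\tau-\sigma)}$ on $\mathcal S_\sigma$, and so does $U(\sigma,\tau)$ on $\mathcal U_\tau$. This proves (2.1). $\square$

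### 2.2 Kinetic Estimate for the Pair Amplitudes

**Proposition 2.2.** *For every function $f$ on $\Lambda$ and all $\sigma\le\tau$,*

$$\big\|U(\tau,\sigma)P_\sigma^\perp fP_\sigma\big\|_{\rm HS},\ \big\|U(\sigma,\tau)P_\tau fP_\tau^\perp\big\|_{\rm HS}\le\frac{\eta^3}{2m}\,e^{-m(\tau-\sigma)}\,\big\|[h,f]\big\|_{\rm HS}.$$

**Proof:** Let $X(s)=U(\sigma,s)fU(s,\sigma)$. Since $f$ commutes with every $e^{i\varphi_j}$, the function $X$ is continuous. Between the times $\tau_j$,

$$X'(s)=U(\sigma,s)[h,f]U(s,\sigma).$$

The range of $P_0$ is $\mathfrak h_-$, which $f$ preserves. Hence $P_0^\perp fP_0=0$, and so $P_\sigma^\perp X(0)P_\sigma=0$. Integrating from $0$ to $\sigma$ gives the analogue of (1.4):

$$P_\sigma^\perp fP_\sigma=\int_0^\sigma U(\sigma,s)P_s^\perp\,[h,f]\,U(s,\sigma)P_\sigma\,ds .$$

Multiply by $U(\tau,\sigma)$. By (2.1), the integrand then has Hilbert–Schmidt norm at most

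$$\eta^3e^{-m(\tau-\sigma)}e^{-2m(\sigma-s)}\|[h,f]\|_{\rm HS}.$$

This proves the first bound.

The range of $P_\beta^\perp$ is $\mathfrak h_+$, so $P_\beta fP_\beta^\perp=0$. In the same way we obtain

$$P_\tau fP_\tau^\perp=-\int_\tau^\beta U(\tau,s)P_s\,[h,f]\,U(s,\tau)P_\tau^\perp\,ds,$$

and the second bound follows from (2.1). $\square$

## 3 The Quasi-Bosonic Field

We approximate $e^{-\varepsilon H}$ by the positive definite operator

$$\mathcal T=e^{-\varepsilon\,\mathrm d\Gamma(h)/2}\,e^{-\varepsilon V}\,e^{-\varepsilon\,\mathrm d\Gamma(h)/2}.$$

Let $\xi=(\xi_1,\dots,\xi_N)$ consist of independent standard Gaussian vectors in $\mathbb R^\Lambda$, and set $\varphi_j=\sqrt\varepsilon\,w^{1/2}\xi_j$. The $q_x$ commute, so $e^{-\varepsilon V}=\mathbb E\exp\big(i\sum_x\varphi_j(x)q_x\big)$. Writing $\Gamma(M)=\bigoplus_k\bigwedge^kM$, we obtain

$$\mathcal T^N=\mathbb E\big[e^{-i\nu\chi}\,\Gamma(M)\big],\qquad M=U(\beta,0),\qquad \chi=\sum_{j,x}\varphi_j(x). \tag{3.1}$$

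### 3.1 Factorization into Pair Operators

Let $\Omega$ be the Slater determinant that fills $\mathfrak h_-$. It satisfies $Q\Omega=0$. For $Z:\mathfrak h_-\to\mathfrak h_+$ put $b^*(Z)=\mathrm d\Gamma(Z)$ and $b(Z)=b^*(Z)^*$. These operators commute with $Q$, and $b(Z)\Omega=0$.

We abbreviate $Z=Z_\beta$ and $Y=Y_0$, and we let $M_{--}$ be the block of $M$ from $\mathfrak h_-$ to $\mathfrak h_-$.

**Proposition 3.1.** *The function $W(\xi)=e^{-i\nu\chi}\det M_{--}$ is real, and $W\ge1$. We have*

$$e^{-i\nu\chi}\,\Gamma(M)=W\,e^{b^*(Z)}\,R\,e^{-b(Y^*)}. \tag{3.2}$$

*Here $R\Omega=\Omega$. The operator $R$ preserves the subspace with $k$ particles in $\mathfrak h_+$ and $l$ holes in $\mathfrak h_-$, and its norm there is at most $e^{-(k+l)m\beta}$.*

**Proof:** Since $M\mathfrak h_-=\mathcal U_\beta$ and $M\mathcal S_0=\mathfrak h_+$, there is an operator $A$ on $\mathfrak h_+$ such that

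$$M(0,v_-)=(ZM_{--}v_-,M_{--}v_-),\qquad M(v_+,Yv_+)=(Av_+,0).$$

Equivalently,

$$M=\begin{pmatrix}1&Z\\0&1\end{pmatrix}\begin{pmatrix}A&0\\0&M_{--}\end{pmatrix}\begin{pmatrix}1&0\\-Y&1\end{pmatrix}. \tag{3.3}$$

Applying (2.2) to these two solutions gives $|Av_+|\le e^{-m\beta}|v_+|$ and $|M_{--}v_-|\ge e^{m\beta}|v_-|$.

Now apply $\Gamma$ to (3.3). This yields (3.2) with $R=\Gamma(A\oplus M_{--})/\det M_{--}$. On the subspace with $k$ particles and $l$ holes, singular values show that

$$\|R\|\le\|A\|^k\,\|M_{--}^{-1}\|^l\le e^{-(k+l)m\beta}.$$

Also $|W|=|\det M_{--}|\ge1$.

It remains to show that $W$ is positive. By (1.1), each factor $B=e^{-sh}$ or $B=e^{i\varphi_j}$ of $M$ satisfies $\Theta B\Theta=(B^{-1})^*$. Hence $\Theta M\Theta=(M^{-1})^*$. The $++$ block of $M^{-1}$ is $A^{-1}$, and $\Theta$ exchanges $\mathfrak h_+$ and $\mathfrak h_-$. Therefore $\det M_{--}=1/\overline{\det A}$.

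Since $\operatorname{tr}h=0$, it follows that

$$e^{2i\nu\chi}=\det M=\det A\,\det M_{--}=\det M_{--}\big/\,\overline{\det M_{--}} .$$

Thus $W$ is real. It is continuous and has no zeros. At $\xi=0$ it is positive, because then $M=e^{-\beta h}>0$. $\square$

We define the probability measure

$$\mu(d\xi)\propto W(\xi)\,e^{-|\xi|^2/2}\,d\xi$$

and set $S=-\log W$. Since $W\ge1$ is a trigonometric polynomial in the $\varphi_j(x)$, the function $S$ is bounded together with all its derivatives. By (3.1) and (3.2),

$$\mathcal T^N=\mathcal Z_N\,\mathbb E_\mu\big[e^{b^*(Z)}\,R\,e^{-b(Y^*)}\big],\qquad \mathcal Z_N=\mathbb E\,W=\langle\Omega,\mathcal T^N\Omega\rangle. \tag{3.4}$$

### 3.2 The Commutation Relations

On $L^2(\mu)$ let $a_{j,x}=\partial/\partial\xi_j(x)$. Its adjoint is $a_{j,x}^*=-a_{j,x}+\xi_j(x)+\partial S/\partial\xi_j(x)$. Hence

$$[a_{j,x},a_{k,y}^*]=\delta_{jk}\delta_{xy}+\Pi_{jk}(x,y),\qquad \Pi=\operatorname{Hess}S. \tag{3.5}$$

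The correction $\Pi$ is a function of $\xi$. We view each block $\Pi_{jk}$ as an operator on $\mathbb R^\Lambda$.

**Proposition 3.2.** *For all $\xi$ and all $j,k$,*

$$\|\Pi_{jk}(\xi)\|\le\varepsilon\,mg\,e^{-2m|\tau_j-\tau_k|}. \tag{3.6}$$

*Moreover, with a constant $C$ independent of $N$, $k$ and $\xi$,*

$$\|\nabla_{\xi_k}Z\|\le Ce^{-2m(\beta-\tau_k)},\qquad \|\nabla_{\xi_k}Y\|\le Ce^{-2m\tau_k}. \tag{3.7}$$

**Proof:** Let $\iota:\mathfrak h_-\to\mathfrak h$ be the inclusion, so that $M_{--}=\iota^*M\iota$. Then

$$P_\tau=U(\tau,0)\,\iota\,M_{--}^{-1}\,\iota^*\,U(\beta,\tau), \tag{3.8}$$

since the right side is idempotent with range $\mathcal U_\tau$ and kernel $\mathcal S_\tau$.

Let $\delta_{k,f}$ be the derivative with respect to $\varphi_k$ in the direction $f$. For $\sigma<\tau_k\le\tau$ we have $\delta_{k,f}U(\tau,\sigma)=iU(\tau,\tau_k)fU(\tau_k,\sigma)$. Consequently

$$\delta_{k,f}\log W=i\operatorname{tr}(fP_{\tau_k})-i\nu\sum_xf(x).$$

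Differentiating (3.8) gives

$$\delta_{k,f}P_\tau=\begin{cases}i\,U(\tau,\tau_k)\,P_{\tau_k}^\perp fP_{\tau_k}\,U(\tau_k,\tau),&\tau\ge\tau_k,\\[2pt] i\,U(\tau,\tau_k)\,P_{\tau_k}fP_{\tau_k}^\perp\,U(\tau_k,\tau),&\tau<\tau_k.\end{cases} \tag{3.9}$$

For $j\ge k$, these two formulas and the intertwining relation yield

$$\delta_{k,f'}\delta_{j,f}S=\operatorname{tr}\Big[\big(U(\tau_k,\tau_j)P_{\tau_j}fP_{\tau_j}^\perp\big)\big(U(\tau_j,\tau_k)P_{\tau_k}^\perp f'P_{\tau_k}\big)\Big].$$

Thus only pair amplitudes contribute to $\Pi$. By Proposition 2.2,

$$|\delta_{k,f'}\delta_{j,f}S|\le\frac{\eta^6}{4m^2}\,e^{-2m(\tau_j-\tau_k)}\,\|[h,f]\|_{\rm HS}\,\|[h,f']\|_{\rm HS}.$$

A unit direction $\zeta$ in the variable $\xi_j$ corresponds to $f=\sqrt\varepsilon\,w^{1/2}\zeta$, and then $\|[h,f]\|_{\rm HS}^2\le\varepsilon\kappa$. Since $\kappa\eta^6/(4m^2)=mg$, this proves (3.6). The case $j<k$ follows from the symmetry of the Hessian.

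Finally, $P_\beta v=(Zv_-,v_-)$ and $P_0^\perp v=(v_+,Yv_+)$. By (3.9) and (2.1),

$$\|\delta_{k,f}P_\tau\|\le\eta^3e^{-2m|\tau-\tau_k|}\|f\|.$$

Taking $\tau=\beta$ and $\tau=0$ gives (3.7). $\square$

## 4 Gronwall Estimate for the Quasi-Bosonic Field

For $0\le\theta<2m$ define

$$g_\varepsilon(\theta)=\varepsilon\,mg\sum_{l\in\mathbb Z}e^{-2m\varepsilon|l|+\theta\varepsilon l}.$$

This is a Riemann sum, and

$$\lim_{\varepsilon\to0}g_\varepsilon(\theta)=\frac{4m^2g}{4m^2-\theta^2}. \tag{4.1}$$

Let $e^{\theta\tau}$ be the operator on $(\mathbb R^\Lambda)^N$ that multiplies the $j$-th component by $e^{\theta\tau_j}$. By (3.6) and the Schur test,

$$\big\|e^{\mp\theta\tau}\,\Pi(\xi)\,e^{\pm\theta\tau}\big\|\le g_\varepsilon(\theta)\quad\text{for all }\xi. \tag{4.2}$$

**Lemma 4.1.** *Suppose that $g_\varepsilon(\theta)<1$. Let $F,G$ be smooth functions of $\xi$ that are bounded together with their derivatives. Then*

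$$\big|\mathbb E_\mu[FG]-\mathbb E_\mu F\;\mathbb E_\mu G\big|\le\frac{\sup|e^{-\theta\tau}\nabla F|\;\sup|e^{\theta\tau}\nabla G|}{1-g_\varepsilon(\theta)} .$$

**Proof:** Let $\mathcal N=\sum a_{j,x}^*a_{j,x}$ be the number operator, and put $G_s=e^{-s\mathcal N}G$. Then $G_s(\xi)$ is the expectation of $G(X_s)$ for the diffusion

$$dX_s=-\big(X_s+\nabla S(X_s)\big)ds+\sqrt2\,dB_s,\qquad X_0=\xi.$$

The drift is smooth and globally Lipschitz, and $\mu$ is invariant. The Jacobian $J_s=\partial X_s/\partial\xi$ solves

$$J_s'=-\big(1+\Pi(X_s)\big)J_s,\qquad J_0=1.$$

By (4.2) and Gronwall's lemma, $\|e^{-\theta\tau}J_se^{\theta\tau}\|\le e^{-(1-g_\varepsilon(\theta))s}$. The gradient $\nabla G_s$ is the expectation of $J_s^{T}\nabla G(X_s)$, so

$$\sup|e^{\theta\tau}\nabla G_s|\le e^{-(1-g_\varepsilon(\theta))s}\,\sup|e^{\theta\tau}\nabla G| .$$

In particular $G_s\to\mathbb E_\mu G$ in $L^2(\mu)$ as $s\to\infty$. Since $\frac{d}{ds}\mathbb E_\mu[FG_s]=-\mathbb E_\mu[\nabla F\cdot\nabla G_s]$, we obtain

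$$\mathbb E_\mu[FG]-\mathbb E_\mu F\;\mathbb E_\mu G=\int_0^\infty\mathbb E_\mu\big[e^{-\theta\tau}\nabla F\cdot e^{\theta\tau}\nabla G_s\big]\,ds .$$

The claim follows by inserting the gradient bound. $\square$

## 5 Conclusion of the Main Results

In this section $C$ denotes constants that may depend on $\Lambda,h,w,\varepsilon$ and $\theta$, but not on $N$. Set $H_\varepsilon=-\varepsilon^{-1}\log\mathcal T$. This operator commutes with $Q$, and $H_\varepsilon\to H$ as $\varepsilon\to0$ because the Fock space is finite dimensional.

Let $E_{0,\varepsilon}\le E_{1,\varepsilon}$ be the two lowest eigenvalues of $H_\varepsilon$ in the sector $Q=0$, counted with multiplicity. Since $\Omega$ is neutral,

$$\mathcal Z_N\le e^{-\beta E_{0,\varepsilon}}. \tag{5.1}$$

### 5.1 Proof of Theorem 1.1

**Step 1: Charged sectors.** We have $\|Z\|,\|Y\|\le1$, so both exponentials in (3.4) have norm at most $C$. A state with $k$ particles and $l$ holes has charge $k-l$. By Proposition 3.1 and (5.1), on the sector of charge $Q$,

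$$\|\mathcal T^N\|\le Ce^{-m|Q|\beta}\mathcal Z_N\le Ce^{-(E_{0,\varepsilon}+m|Q|)\beta}. \tag{5.2}$$

Taking $N$-th roots and letting $N\to\infty$ gives $H_\varepsilon\ge E_{0,\varepsilon}+m|Q|$. Letting $\varepsilon\to0$ shows that $E_{0,\varepsilon}\to E_0$ and proves (i).

**Step 2: The neutral sector.** Let $g<1$ and $0<\theta<2m\sqrt{1-g}$. By (4.1) we have $g_\varepsilon(\theta)<1$ for all small $\varepsilon$. Fix such an $\varepsilon$.

On the neutral sector, Proposition 3.1 gives $\|R-|\Omega\rangle\langle\Omega|\|\le e^{-2m\beta}$. For neutral unit vectors $\Phi,\Phi'$, equation (3.4) therefore yields

$$\big|\mathcal Z_N^{-1}\langle\Phi,\mathcal T^N\Phi'\rangle-\mathbb E_\mu[FG]\big|\le Ce^{-2m\beta},$$

where

$$F=\langle\Phi,e^{b^*(Z)}\Omega\rangle,\qquad G=\langle\Omega,e^{-b(Y^*)}\Phi'\rangle.$$

The function $F$ is a polynomial in the entries of $Z$, and $G$ is a polynomial in the entries of $Y$. Both are smooth and periodic in the $\varphi_j(x)$. Since $\theta<2m$, the bounds (3.7) give

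$$|e^{-\theta\tau}\nabla F|^2\le Ce^{-2\theta\beta}\sum_ke^{-2(2m-\theta)(\beta-\tau_k)}\le Ce^{-2\theta\beta},$$

$$|e^{\theta\tau}\nabla G|^2\le C\sum_ke^{-2(2m-\theta)\tau_k}\le C.$$

By Lemma 4.1,

$$\big|\mathcal Z_N^{-1}\langle\Phi,\mathcal T^N\Phi'\rangle-\mathbb E_\mu F\;\mathbb E_\mu G\big|\le Ce^{-\theta\beta}.$$

The product $\mathbb E_\mu F\;\mathbb E_\mu G$ is the matrix element of an operator of rank one. Hence the second singular value of $\mathcal T^N$ on the neutral sector satisfies

$$e^{-\beta E_{1,\varepsilon}}\le Ce^{-\theta\beta}\mathcal Z_N\le Ce^{-\beta(E_{0,\varepsilon}+\theta)}.$$

Letting $N\to\infty$ removes the constant and gives $E_{1,\varepsilon}\ge E_{0,\varepsilon}+\theta$.

**Step 3: Removal of the time step.** Let $\varepsilon\to0$, and then $\theta\uparrow2m\sqrt{1-g}$. This proves the bound in (ii). Together with (i) it shows that $E_0$ is simple. $\square$

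### 5.2 Proof of Corollary 1.2

By Proposition A.2, both kernels are positive semidefinite. They satisfy $\kappa\le C_0t^2U$ and $\kappa\le2t^2e^2$, respectively, with $C_0$ universal. Take $c=3/C_0$. The assumptions then give $g\le3/4$, so $2m\sqrt{1-g}\ge m$. Theorem 1.1 applies. $\square$

### 5.3 Proof of Theorem 1.3

Since $E_0$ is simple, $E(\varrho)$ is analytic near $0$. The function $E(\varrho)-\frac12\langle\varrho,w\varrho\rangle$ is the lowest eigenvalue of an operator that is affine in $\varrho$. It is therefore concave, which gives $w_{\rm eff}\le w$.

For the lower bound, fix $\varrho$. Define $\mathcal T(z)$, $H_\varepsilon(z)$ and $\mathcal Z_N(z)$ by replacing $q$ with $q+z\varrho$. This inserts a scalar phase in (3.1), so

$$\mathcal Z_N(z)=\mathcal Z_N\,\mathbb E_\mu e^{iz\langle u,\xi\rangle},\qquad u_j=\sqrt\varepsilon\,w^{1/2}\varrho,\qquad |u|^2=\beta\langle\varrho,w\varrho\rangle.$$

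Thus $-\partial_z^2\log\mathcal Z_N(0)=\|X\|^2_{L^2(\mu)}$, where $X=\langle u,\xi\rangle-\mathbb E_\mu\langle u,\xi\rangle$.

Let $a(u)=\sum u_j(x)a_{j,x}$. Then $a(u)X=|u|^2$ and $a(u)1=0$. By (3.5) and (4.2),

$$|u|^4=\langle X,a^*(u)1\rangle^2\le\|X\|^2\,\big\langle1,[a(u),a^*(u)]1\big\rangle\le\big(1+g_\varepsilon(0)\big)\,|u|^2\,\|X\|^2 .$$

This is the Cramér–Rao inequality. It gives

$$-\beta^{-1}\partial_z^2\log\mathcal Z_N(0)\ge\frac{\langle\varrho,w\varrho\rangle}{1+g_\varepsilon(0)}. \tag{5.3}$$

Fix a small $\varepsilon$. By Section 5.1 the largest eigenvalue of $\mathcal T$ is simple. By (5.2) we have $\|\mathcal T^N\|\le C\mathcal Z_N$, so the corresponding eigenvector is not orthogonal to $\Omega$.

Analytic perturbation theory now shows that $-\beta^{-1}\log\mathcal Z_N(z)$ converges as $N\to\infty$, uniformly for complex $z$ near $0$. The limit is the eigenvalue $E_{0,\varepsilon}(z)$ of $H_\varepsilon(z)$ that continues $E_{0,\varepsilon}$. Hence $E_{0,\varepsilon}''(0)$ obeys the bound (5.3).

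As $\varepsilon\to0$, the operators $H_\varepsilon(z)$ converge locally uniformly in $z$. Therefore $E_{0,\varepsilon}(z)\to E(z\varrho)$ uniformly on a complex neighborhood of $0$, and the second derivatives converge as well. Since $g_\varepsilon(0)\to g$, we conclude that $\langle\varrho,w_{\rm eff}\varrho\rangle\ge(1+g)^{-1}\langle\varrho,w\varrho\rangle$. $\square$

## Appendix A: Lattice Estimates

Let $\Lambda\subset\mathbb Z^3$ and $h$ be as in Corollary 1.2. Let $\omega(k)=\sum_{j=1}^34\sin^2(k_j/2)$ be the symbol of $-\Delta_{\mathbb Z^3}$.

**Proposition A.1.** *Suppose that $w_{xy}=(2\pi)^{-3}\int_{[-\pi,\pi]^3}\hat w(k)e^{ik\cdot(x-y)}dk$, with $\hat w\ge0$ even and integrable. Then $w\ge0$ and $\kappa\le2t^2\sup_k\omega(k)\hat w(k)$.*

**Proof:** Positivity is clear. Let $\nabla$ be the discrete gradient along the edges with both endpoints in $\Lambda$. Then

$$\|[h,\varphi]\|_{\rm HS}^2=\sum_{x,y}\|h_{xy}\|_{\rm HS}^2\,\big(\varphi(x)-\varphi(y)\big)^2\le2t^2|\nabla\varphi|^2 .$$

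Hence $\kappa\le2t^2\|\nabla w^{1/2}\|^2=2t^2\|\nabla w\nabla^*\|$. The operator $\nabla w\nabla^*$ is a compression of the corresponding operator on all edges of $\mathbb Z^3$. The symbol of the latter is a rank-one matrix of norm $\omega(k)\hat w(k)$. $\square$

**Proposition A.2.** *Both kernels in Corollary 1.2 are positive semidefinite. The first satisfies $\kappa\le C_0t^2U$ with a universal constant $C_0$. The second satisfies $\kappa\le2t^2e^2$.*

**Proof:** For the second kernel $\hat w=e^2/\omega$, and Proposition A.1 applies directly.

For the first, we use Onsager's smearing argument. By Newton's theorem, two unit charges spread over spheres of radius $\frac12$ centered at $x,y\in\mathbb Z^3$ have Coulomb energy $|x-y|^{-1}$ if $x\ne y$, and $2$ if $x=y$. The Fourier transform of such a charge is $\sin(|p|/2)/(|p|/2)$. Periodizing, we find

$$\hat w(k)=U-2e^2+16\pi e^2\sum_{n\in\mathbb Z^3}\frac{\sin^2(|k+2\pi n|/2)}{|k+2\pi n|^4}\ \ge0 .$$

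The term $n=0$ contributes at most $4\pi e^2|k|^{-2}\le4\pi e^2/\omega(k)$. The remaining sum is bounded uniformly on $[-\pi,\pi]^3$. Since $\omega\le12$ and $2e^2\le U$, the product $\omega\hat w$ is at most a universal multiple of $U$. Proposition A.1 gives the claim. $\square$
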